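\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\OCC}{\overline{\mathcal{C}}}
\newcommand{\bR}{\overline{R}}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gf}{\mathfrak{f}}
\newcommand{\ov}{\overline}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{Left orders in left Artinian rings via descending chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bavula (2012) characterized left orders in left Artinian rings by conditions on the layers of the prime radical. We give a short proof of his theorem. A single statement about descending chains of left ideals yields both the Ore condition and the Artinian property. Neither reduced rank nor any other dimension function is used.

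\begin{center}{\bf Contents}\end{center}
\begin{enumerate}
\item Introduction.
\item Conditions for the left quotient ring to exist and be left Artinian.
\item The criterion via the associated graded ring.
\item The criterion of Robson's type.
\end{enumerate}
\end{abstract}

\section{Introduction}

Rings have an identity and, unless stated otherwise, act on the left. We use the notation of \cite{Bav12}:
\begin{itemize}
\item $\CC$ denotes the set of regular elements of a ring $R$, and $Q=\CC^{-1}R$ the classical left quotient ring, when there is one;
\item $\gn$ denotes the prime radical of $R$; if it is nilpotent, its {\em nilpotency degree} $\nu$ is the least integer $\nu\geq 0$ with $\gn^{\nu+1}=0$;
\item $\bR=R/\gn$ and $\ov r=r+\gn$; the set of regular elements of $\bR$ is $\OCC$, and $\bQ=\OCC^{-1}\bR$;
\item $\CC'=\{c\in R\mid \ov c\in\OCC\}$.
\end{itemize}
Goldie \cite{Gol60} determined the rings for which $Q$ exists and is semisimple. Criteria for $Q$ to exist and be left Artinian are due to Small \cite{Sm}, Robson \cite{Rob}, Tachikawa \cite{Tach}, Hajarnavis \cite{Haj}, Warfield \cite{War} and Bavula \cite{Bav12}. This paper gives a new proof of Bavula's main theorem, \cite[Theorem 2.2]{Bav12}, with all its supplementary assertions (Theorem \ref{main}). His two other principal criteria are then deduced from it (Theorems \ref{graded} and \ref{robson}).

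{\bf Earlier proofs.} The main difficulty is the Ore condition, that is, to show that $R/Rc$ is torsion for a regular element $c$. The modules $R$ and $Rc$ are isomorphic, but the isomorphism takes the filtration $\{\gn^i\}$ to $\{\gn^ic\}$, whereas comparing $Rc$ with $R$ layer by layer involves $\{Rc\cap\gn^i\}$.

Bavula deals with this by assuming that $c$ acts injectively from the right on the torsionfree layers (condition (e) below). He compares uniform dimensions, constructs the auxiliary ring $\CC'^{-1}R$, computes its radical and the layers of that radical, and finally identifies the ring with $Q$. The sequel \cite{Bav18} also obtains the Ore condition from a hypothesis about the right action of $c$ on each layer.

The shortest earlier route known to us, and the closest to ours, uses Goldie's reduced rank $\rho$ \cite{Gol64}. It was applied to Small's Theorem by Chatters, Goldie, Hajarnavis and Lenagan \cite{CGHL} and to non-Noetherian rings by Warfield \cite{War}; see also \cite{Bea} and \cite[Section 4.1]{MR}. One first constructs an additive rank for $\bR$-modules. A refinement argument shows that its extension $\rho$ to $R$-modules does not depend on the filtration and is additive. One then shows that modules of rank zero are torsion, and computes $\rho(R/Rc)=\rho(R)-\rho(Rc)=0$. Condition (d) below says that $\rho(R)<\infty$, so this method already shows that (e) can be omitted. We claim no novelty for that fact.

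{\bf The present proof.} We apply a chain condition to $Rc\supseteq Rc^2\supseteq\cdots$. As soon as {\em one} factor $Rc^m/Rc^{m+1}$ is torsion, cancelling $c^m$ gives the Ore condition. That every descending chain of left ideals has a torsion factor follows directly from the absence of infinite direct sums in the layers, and the same statement makes $Q$ left Artinian. Only the filtration by the powers of $\gn$ occurs. Hence the construction of a rank, its independence of the filtration and its additivity all drop out, and so do the localization of modules and the auxiliary ring. Like the earlier proofs, ours uses Goldie's results for semiprime rings.

The separate ingredients are classical. Cancelling $c^m$ is the usual way to see that a regular element of an Artinian ring is a unit. The arguments with essential submodules come from the standard proof of Goldie's Theorem. Elements are moved down the powers of $\gn$ both in \cite{Bav12} and in the theory of reduced rank. The proof of necessity is a shortened form of the usual one, in which the radical of $Q$ is contracted to $R$. Our contribution is the observation that the chain statement can be proved directly and replaces the rank.

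\section{Conditions for the left quotient ring to exist and be left Artinian}

This section contains the whole proof of the main theorem, followed by three corollaries. A ring is {\em left Goldie} if it has ACC on left annihilators and has no infinite direct sum of nonzero left ideals. A submodule of $M$ is {\em essential} if it meets every nonzero submodule of $M$ nontrivially. We use the following textbook facts.

\begin{proposition}\label{facts}
\begin{enumerate}
\item {\rm (Ore; \cite[Section 2.1]{MR})} The ring $Q$ exists iff for all $r\in R$ and $c\in\CC$ there is $s\in\CC$ with $sr\in Rc$. Finitely many elements of $Q$ then have a common left denominator. Hence $QL=\CC^{-1}L$ for each left ideal $L$ of $R$, and $I=Q(R\cap I)$ for each left ideal $I$ of $Q$.
\item {\rm (Goldie; \cite[Section 2.3]{MR})} A ring has a semisimple left quotient ring iff it is semiprime left Goldie. Every essential left ideal of such a ring contains a regular element.
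\item {\rm (\cite[Section 4]{Lam})} Let $A$ be a left Artinian ring with Jacobson radical $J$. Then $J$ is nilpotent, $A/J$ is semisimple and $A$ is left Noetherian. An element of $A$ is a unit if it is a unit modulo $J$, or if its left annihilator is zero.
\end{enumerate}
\end{proposition}
Note also that a nilpotent ideal with semiprime factor ring is the prime radical.

Suppose that $\OCC$ is a left Ore set of $\bR$, as it is when $\bR$ is left Goldie. For $i\geq 0$, the elements of $\gn^i/\gn^{i+1}$ that are killed from the left by some element of $\OCC$ form an $\bR$-subbimodule $\tau_i$. Put
$$\gf_i=(\gn^i/\gn^{i+1})/\tau_i .$$
In particular, $\gf_0=\bR$. By definition, for $x\in\gn^i$,
\begin{equation}\label{zero}
x \text{ has zero image in } \gf_i \iff tx\in\gn^{i+1} \text{ for some } t\in\CC'.
\end{equation}

\begin{theorem}\label{main}
For a ring $R$, statements 1--3 are equivalent.
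\begin{enumerate}
\item $Q$ exists and is left Artinian.
\item
\begin{enumerate}
\item $\bR$ is left Goldie;
\item $\gn$ is nilpotent;
\item $\CC'\subseteq\CC$;
\item for $1\leq i\leq\nu$, the left $\bR$-module $\gf_i$ has no infinite direct sum of nonzero submodules;
\item for $1\leq i\leq \nu$, right multiplication by each $\ov c\in\OCC$ is injective on $\gf_i$.
\end{enumerate}
\item Conditions (a)--(d) hold.
\end{enumerate}
In this case $\CC=\CC'$, the prime radical of $Q$ is $\CC^{-1}\gn$ and has nilpotency degree $\nu$, and $c^{-1}r+\CC^{-1}\gn\leftrightarrow\ov c^{\,-1}\ov r$ defines mutually inverse ring isomorphisms between $Q/\CC^{-1}\gn$ and $\bQ$.
\end{theorem}

Condition (e) has two other forms in \cite{Bav12}. For $a\in\gn^i/\gn^{i+1}$ and $\ov s,\ov c\in\OCC$, they read `$\ov s a\ov c=0$ implies $a\in\tau_i$' and `$a\ov c=0$ implies $a\in\tau_i$'. The first restates (e). The second is the case $\ov s=1$ of the first, and gives the first back when applied to $\ov sa$.

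\medskip

{\it Proof}. $(2\Rightarrow 3)$ is trivial.

$(3\Rightarrow 1)$ We prove the chain statement (A) and apply it twice.

\smallskip

(A) {\em For every chain $L_1\supseteq L_2\supseteq\cdots$ of left ideals of $R$ there is an index $m$ such that each $x\in L_m$ satisfies $sx\in L_{m+1}$ for some $s\in\CC$.}

For $0\leq i\leq\nu$, let $F_{i,m}$ be the image of $L_m\cap\gn^i$ in $\gf_i$. Fix $i$. Whenever $F_{i,m+1}$ is not essential in $F_{i,m}$, choose a submodule $0\neq X_m\subseteq F_{i,m}$ with $X_m\cap F_{i,m+1}=0$. The sum of these submodules is direct, because $X_k\subseteq F_{i,m+1}$ for $k>m$. So there are only finitely many of them, by (a) if $i=0$ and by (d) if $i\geq 1$. We can therefore fix $m$ such that $F_{i,m+1}$ is essential in $F_{i,m}$ for all $i=0,\ldots,\nu$.

Let $x\in L_m\cap\gn^i$ have image $u\in F_{i,m}$. The left ideal $E=\{a\in\bR\mid au\in F_{i,m+1}\}$ is essential. Indeed, given $0\neq b\in\bR$, either $bu=0$ and $b\in E$, or $0\neq abu\in F_{i,m+1}$ for some $a\in\bR$, and then $0\neq ab\in E$. By Proposition \ref{facts}.(2), $\ov s\in E$ for some $s\in\CC'$. Thus $sx$ has the same image in $\gf_i$ as some $y\in L_{m+1}\cap\gn^i$. By (\ref{zero}), there is $t\in\CC'$ with
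$$tsx-ty\in L_m\cap\gn^{i+1}.$$
Here $ty\in L_{m+1}$, and $ts\in\CC$ by (c). Consequently, each element of the left ideal
$$K_i=L_{m+1}+(L_m\cap\gn^i)$$
is sent into $K_{i+1}$ by left multiplication by some element of $\CC$. Since $K_0=L_m$, $K_{\nu+1}=L_{m+1}$ and $\CC$ is closed under products, (A) follows.

\smallskip

(B) {\em $Q$ exists.} Let $r\in R$ and $c\in\CC$. Apply (A) to the chain $L_m=Rc^m$ and the element $x=rc^m$. We get $src^m=r'c^{m+1}$ with $s\in\CC$ and $r'\in R$. As $c$ is regular, $sr=r'c$.

\smallskip

(C) {\em $Q$ is left Artinian.} Given left ideals $I_1\supseteq I_2\supseteq\cdots$ of $Q$, apply (A) to $L_m=R\cap I_m$. The elements of $\CC$ are units of $Q$, so $L_m\subseteq I_{m+1}$ for some $m$. Then $I_m=QL_m=I_{m+1}$. Thus $Q$ has no infinite strictly descending chain of left ideals.

\medskip

$(1\Rightarrow 2)$ Let $J$ be the Jacobson radical of $Q$. By Proposition \ref{facts}.(3), it is also the prime radical. The final assertions of the theorem are proved along the way.

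\smallskip

(D) {\em $\gn=R\cap J$, $\CC=\CC'$, $Q/J\simeq\bQ$, and (a)--(c) hold.}

Consider the subring $A=R/(R\cap J)$ of the semisimple ring $Q/J$. Every element of $Q/J$ has the form $(c+J)^{-1}a$ with $c\in\CC$ and $a\in A$. Hence a regular element of $A$ has zero left annihilator in $Q/J$. For $r\in R$, Proposition \ref{facts}.(3) now gives
$$r \text{ is regular in } A\ \Rightarrow\ r \text{ is a unit in } Q/J\ \Rightarrow\ r \text{ is a unit in } Q\ \Rightarrow\ r\in\CC ,$$
and the three reverse implications are clear. So $Q/J$ is the left quotient ring of $A$, and $A$ is semiprime left Goldie by Proposition \ref{facts}.(2). The ideal $R\cap J$ is nilpotent, so it equals $\gn$, and $A=\bR$. The displayed equivalences say that $\CC'=\CC$. The identification of $Q/J$ with $\bQ$ matches $c^{-1}r+J$ with $\ov c^{\,-1}\ov r$.

\smallskip

(E) {\em $J^i=\CC^{-1}\gn^i$ for all $i$, the $R$-bimodule $\gf_i$ embeds in $J^i/J^{i+1}$, and (d), (e) hold.}

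By (D), $J=Q\gn$. Hence $J^{i+1}=J^iQ\gn=J^i\gn$, and by induction $J^i=Q\gn^i=\CC^{-1}\gn^i$. In particular, $J$ has nilpotency degree $\nu$. By (\ref{zero}) and the equality $\CC=\CC'$, the kernel of $\gn^i\to\gf_i$ is $\gn^i\cap J^{i+1}$. This gives the embedding.

Each $c\in\CC'$ is a unit of $Q$, so right multiplication by $c$ is injective on $J^i/J^{i+1}$. This proves (e). If a sum $\sum X_k$ of submodules of $\gf_i$ is direct, then so is the sum $\sum QX_k$ in $J^i/J^{i+1}$: for a finite relation $\sum v_k=0$ with $v_k\in QX_k$, a common denominator $c\in\CC$ gives $cv_k\in X_k$ for all $k$, whence $cv_k=0$ and $v_k=0$. The $Q$-module $J^i/J^{i+1}$ is Artinian, so (d) follows. $\Box$

\medskip

Statement (A) is itself a criterion, and it does not mention the prime radical.

\begin{corollary}
$Q$ exists and is left Artinian iff $R$ satisfies (A).
\end{corollary}

{\it Proof}. Steps (B) and (C) use only (A). Conversely, if $Q$ is left Artinian, then $QL_m=QL_{m+1}$ for some $m$, and so $L_m\subseteq\CC^{-1}L_{m+1}$. $\Box$

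\medskip

The same proof also covers the variant \cite[Theorem 2.7]{Bav12}.

\begin{corollary}
In Theorem \ref{main}, condition (c) can be replaced by the existence of a submonoid $S\subseteq\CC$ whose image in $\bR$ is $\OCC$. When the conditions hold, any such $S$ is a left Ore set and $S^{-1}R=Q$.
\end{corollary}

{\it Proof}. If (c) holds, take $S=\CC'$. Conversely, given $S$, the elements $s$ and $t$ in the proof of (A) can be chosen in $S$, since only their images in $\bR$ matter. So (A)--(C) hold, and (B) gives $Sr\cap Rc\neq\emptyset$ for all $r\in R$ and $c\in\CC$. In particular, $S$ is left Ore. Taking $r=1$ shows that $c^{-1}\in S^{-1}R$. $\Box$

\medskip

In \cite[Theorem 2.2]{Bav12} the range in (d) is printed as `$1\leq i\leq 1$', while the proof there uses $1\leq i\leq\nu$. If (e) is retained, the statement is true even as printed.

\begin{corollary}
In statement 2 of Theorem \ref{main}, it suffices to require (d) and (e) for $i=1$.
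\end{corollary}

{\it Proof}. Put $N_i=\gn^i/\gn^{i+1}$ and $V_i=\bQ\otimes_{\bR}N_i=\OCC^{-1}\gf_i$. Direct sums pass from $\gf_i$ to $V_i$ as in (E), and back by intersection. Since $\bQ$ is semisimple, (d) holds for $i$ iff the left $\bQ$-module $V_i$ is finitely generated.

By (d) and (e) for $i=1$, right multiplication by each $\ov c\in\OCC$ is injective on the Artinian module $V_1$, hence bijective. So the right action of $\bR$ extends to $\bQ$, and $V_1$ is a $\bQ$-bimodule. Multiplication $N_1\otimes_{\bR}N_i\to N_{i+1}$ is onto and induces an epimorphism
$$V_1\otimes_{\bQ}V_i\simeq V_1\otimes_{\bR}N_i\longrightarrow V_{i+1}.$$
If $V_i$ has $k$ generators, then $V_{i+1}$ is an image of $V_1^{\oplus k}$. By induction, (d) holds for all $i$, and statement 3 of Theorem \ref{main} applies. $\Box$

\section{The criterion via the associated graded ring}

Here we deduce \cite[Theorem 3.1]{Bav12}. Let $\gr R=\bigoplus_{i\geq0}\gn^i/\gn^{i+1}$. A {\em left denominator set} is a left Ore set $S$ such that $as=0$ with $s\in S$ implies $ta=0$ for some $t\in S$. If $\OCC$ is a left denominator set of $\gr R$, then the kernel of $\gr R\to\OCC^{-1}\gr R$ is $\tau=\bigoplus\tau_i$, and we put $G=(\gr R)/\tau=\bigoplus_{i\geq 0}\gf_i$.

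\begin{theorem}\label{graded}
For a ring $R$, statements 1--3 are equivalent.
\begin{enumerate}
\item $Q$ exists and is left Artinian.
\item Conditions (b) and (c) hold, $\OCC$ is a left denominator set of $\gr R$, and $\OCC^{-1}\gr R$ is left Artinian.
\item Conditions (b) and (c) hold, $\OCC$ is a left denominator set of $\gr R$, and $G$ has a left Artinian left quotient ring $Q(G)$.
\end{enumerate}
In this case $\gr Q\simeq\OCC^{-1}\gr R\simeq Q(G)$.
\end{theorem}

{\it Proof}. $(1\Rightarrow2)$ By (D) and (E), conditions (b) and (c) hold, and the natural ring homomorphism $\varphi:\gr R\to\gr Q=\bigoplus J^i/J^{i+1}$ sends $\OCC$ to units and has kernel $\bigoplus\tau_i$. Taking common denominators, each element of the kernel is killed from the left by an element of $\OCC$, and each element of $\gr Q$ has the form $\varphi(\ov c)^{-1}\varphi(a)$. Thus $\gr Q$ is a left ring of fractions of $\gr R$ with respect to $\OCC$, and so $\OCC$ is a left denominator set. The ring $\gr Q$ is left Artinian, being Artinian as a left $Q/J$-module.

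$(2\Rightarrow3)$ A regular element of $G$ has zero left annihilator in $\OCC^{-1}\gr R=\OCC^{-1}G$, so it is a unit there. Hence this ring is $Q(G)$.

$(3\Rightarrow1)$ The ideal $G_+=\bigoplus_{i\geq1}\gf_i$ is nilpotent and $G/G_+=\bR$, so $G_+$ is the prime radical of $G$. As $G$ is generated in degrees 0 and 1, we have $G_+^i/G_+^{i+1}\simeq\gf_i$, and this module is $\OCC$-torsionfree. So conditions (a) and (d) for $R$ coincide with those for $G$, which hold by Theorem \ref{main}. Now apply Theorem \ref{main} to $R$. $\Box$

\section{The criterion of Robson's type}

Finally we deduce \cite[Theorem 4.2]{Bav12}, which is a version of Robson's Criterion \cite[Theorem 2.10]{Rob}. A left ideal $L$ of $R$ is {\em $\CC'$-closed} if $sx\in L$, with $s\in\CC'$ and $x\in R$, forces $x\in L$.

\begin{theorem}\label{robson}
For a ring $R$, statements 1 and 2 are equivalent.
\begin{enumerate}
\item $Q$ exists and is left Artinian.
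\item Conditions (a)--(c) hold, $\CC'n\cap\gn c\neq\emptyset$ for all $n\in\gn$ and $c\in\CC'$, and $R$ has ACC on $\CC'$-closed left ideals.
\end{enumerate}
\end{theorem}

{\it Proof}. $(1\Rightarrow2)$ Theorem \ref{main} gives (a)--(c), $\CC'=\CC$ and $nc^{-1}\in J=\CC^{-1}\gn$. Each $\CC$-closed left ideal $L$ equals $R\cap QL$, and $Q$ is left Noetherian. This gives the ACC.

$(2\Rightarrow1)$ Let $r\in R$ and $c\in\CC'$. By (a), $sr-r'c\in\gn$ for some $s\in\CC'$ and $r'\in R$. Then $t(sr-r'c)\in\gn c$ for some $t\in\CC'$, so $tsr\in Rc$. Thus $\CC'$ is a left Ore set. It follows that, for each left ideal $P$, the set
$$\widetilde P=\{x\in R\mid sx\in P\text{ for some }s\in\CC'\}$$
is a $\CC'$-closed left ideal.

Suppose that $\gf_i$ contains an infinite direct sum $X_1\oplus X_2\oplus\cdots$ of nonzero submodules. Let $P_k\subseteq\gn^i$ be the preimage of $X_1\oplus\cdots\oplus X_k$. A preimage of a nonzero element of $X_{k+1}$ lies in $P_{k+1}$ but not in $\widetilde P_k$, since $\gf_i$ is $\OCC$-torsionfree. So the left ideals $\widetilde P_k$ increase strictly, contrary to the ACC. Hence (d) holds, and Theorem \ref{main} applies. $\Box$

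\end{document}
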